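\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=0.8in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcB}{\mathcal B}
\newcommand{\trace}{{\rm Tr}}

\begin{document}

\title{Smooth Fit and Uniqueness for Double-Obstacle Quasi-Variational Inequalities with Free Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

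\begin{abstract}
We prove the smooth fit principle for zero-sum stochastic games in which both players use impulse controls, in every dimension and for uniformly elliptic diffusions with variable coefficients. The solution to the associated double obstacle quasi-variational inequality (QVI) has the optimal regularity: its time derivative and its second space derivatives are locally bounded.

Loops of impulses whose costs cancel are allowed. For additive impulses and data that vanish at infinity, we only exclude those loops in which all impulses have the same marginal cost. Under this condition the QVI has a unique viscosity solution, even for degenerate diffusions, and smooth fit leads to a saddle point in Markov strategies.

For fixed plus proportional costs on arbitrary convex cones, the condition holds as soon as the two fixed costs differ. When they are equal, both uniqueness and smooth fit can fail.
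\end{abstract}

\section{Introduction}
We develop a regularity and uniqueness theory for the double obstacle quasi-variational inequality (QVI)
\begin{align}\label{qvi}
\begin{cases}
\min\{v-\mcW v,\max\{v-\mcM v,-\partial_t v-\mcL v-f(t,x,v,\sigma^\top\nabla v)\}\}=0\quad\text{in }(0,T)\times\R^d,\\
v(T,\cdot)=\psi,
\end{cases}
\end{align}
where $\mcL:=a(t,x)\cdot\nabla+\frac12\trace(\sigma\sigma^\top(t,x)D^2)$ and
\begin{align*}
\mcW v(t,x):=\sup_{b\in U}\{v(t,x+b)-\ell(t,b)\},\qquad \mcM v(t,x):=\inf_{e\in E}\{v(t,x+e)+\chi(t,e)\}.
\end{align*}
This is the Isaacs equation of a game played on the diffusion with generator $\mcL$. A maximizer may shift the state by $b\in U$ and a minimizer by $e\in E$, and each pays the cost of the impulse to the other.

With a single controller, finitely many optimal impulses bring the state to a region where it is optimal to wait. Both the uniqueness theory and the regularity theory of impulse control rest on this fact. In a game, an optimal impulse may provoke an optimal reply, which provokes another one, while the payments cancel. Such \emph{free loops} exist in the simplest models. Suppose that each player controls one coordinate of the plane, with costs
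\begin{align}\label{plane}
\ell(b)=k_1+|b|,\qquad \chi(e)=k_2+|e|.
\end{align}
Then every rectangle whose sides satisfy $k_1+|b|=k_2+|e|$ is a free loop, whatever the fixed costs are.

Our starting point is a conservation law. If $v$ is differentiable, then $\nabla v$ takes the same value at both ends of an optimal impulse, and this value is the (signed) marginal cost of the impulse. A free loop should therefore matter only if all its impulses have the same marginal cost. We call this \emph{resonance}. In its absence, and for data that vanish at infinity, we prove the following (Theorem~\ref{thm:main}):
\begin{enumerate}[i)]
\item The QVI has a unique viscosity solution. No ellipticity is needed for this.
\item If $\sigma\sigma^\top$ is uniformly elliptic, then $\partial_tv$ and $D^2v$ are locally bounded. In particular, $\nabla v$ is continuous across both free boundaries, including the points where they meet.
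\item The game then has the value $v$, and intervening upon contact with one's own obstacle gives a saddle point.
\end{enumerate}
For fixed plus proportional costs there is no resonance if $k_1\neq k_2$, regardless of the proportional costs and of the cones $U$ and $E$. For $k_1=k_2$ we construct smooth, uniformly elliptic problems with a continuum of solutions, and with solutions that are not differentiable (Theorem~\ref{thm:counter}).

The main difficulty lies in ii), since the conservation law presupposes the differentiability that we want to prove. Moreover, impulses connect points with different diffusion matrices. A priori, $v$ therefore only satisfies a pair of extremal inequalities, and these have Lipschitz solutions that are not $C^1$. We resolve this by a Liouville theorem: every blow-up of $v$ is linear. Its proof follows the steepest slope of the non-linear blow-ups along optimal impulses until the strong maximum principle applies.\\

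\textbf{Related literature} The present work was prompted by Perninge~\cite{Per}, who uses control randomization to study \eqref{qvi} with state-dependent impulses and costs under a no-free-loop assumption (see also \cite{Per25}). We discuss that assumption in Remark~\ref{rem:nfl}, and Proposition~\ref{prop:state} gives a regularity result in that setting. For additive impulses, Cosso~\cite{Cosso} proved that the game has a value, which is Lipschitz in $x$ and is the unique viscosity solution. He assumes that $E\subset U$ and imposes an inequality between the costs that excludes free loops (see Proposition~\ref{prop:criteria}). Neither \cite{Per} nor \cite{Cosso} covers \eqref{plane}. Uniqueness without a loop condition is stated in \cite{EM}, but Remark~\ref{rem:EM} shows that some further hypothesis is needed. To our knowledge, no differentiability result has been available for multidimensional games in which both players use impulses.

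For a single controller, regularity was established by Caffarelli and Friedman~\cite{CF} and by Guo and Wu~\cite{GW}, with extensions in \cite{BEM,CG,Jain}. We take from these works the idea that the obstacle inherits smoothness from the end points of optimal impulses. Second derivatives jump at the free boundary already in that case, so ii) is optimal. The effect of free loops on regularity in optimal switching with two modes is studied in \cite{Alek}.

Following a maximum point along impulses is the classical route to comparison, see \cite{IK} and \cite[Lemma A.4]{Per}. What we add is that the gradient of the penalization is conserved on the way. Growth estimates by blow-up are standard for obstacle problems~\cite{CPS}, and localization near an extremal gradient is a familiar device for degenerate equations~\cite{DS}. Lemma~\ref{lem:rigid} adapts an argument of Crandall and Evans~\cite{CE}, and the singular profile in Section~\ref{sec:equal} is a component of the Lawson--Osserman map~\cite{LO}.\\

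\textbf{Outline} Section~\ref{sec:prel} contains the assumptions and the classical results that we use. The game and the main theorem are presented in Section~\ref{sec:game}. Regularity is proved in Section~\ref{sec:reg} and the saddle point property in Section~\ref{sec:prob}. Section~\ref{sec:equal} gives the counterexamples. Comparison and existence are proved in Appendix~\ref{app}, which does not depend on Sections~\ref{sec:reg}--\ref{sec:equal}.

\section{Preliminaries\label{sec:prel}}
\subsection{Notations}
\begin{itemize}
\item For $z=(t,x)$ we set $\rho(z):=|t|^{1/2}\vee|x|$ and $Q_r(z):=\{z':\rho(z'-z)<r\}$. We write $Q_r:=Q_r(0)$ and $Q_r^+:=Q_r\cap\{t\geq0\}$. A function is \emph{$\rho$-Lipschitz} if it is Lipschitz for the metric $\rho(z-z')$.
\item $\Pi_0$ is the set of bounded functions on $(0,T]\times\R^d$ that tend to zero as $|x|\to\infty$, uniformly in $t$.
\item The rescalings of a function $w$ at $z=(t,x)$ are $w_{z,r}(s,y):=(w(t+r^2s,x+ry)-w(z))/r$. Convergence of functions is locally uniform.
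\item The functions $L_p(t,x):=p\cdot x$ are called \emph{linear}. We say that $w$ \emph{has gradient $p$ at the origin} if $w_{0,r}\to L_p$ as $r\to0$.
\item Given a cylinder $Q$, we say that $w$ has a \emph{lower $K$-paraboloid} at $z$ in $Q$ if, for some $p$ with $|p|\leq K$,
\begin{align*}
w(z')\geq w(z)+p\cdot(x'-x)-K\rho(z'-z)^2,\quad\forall z'\in Q.
\end{align*}
An \emph{upper $K$-paraboloid} is a lower one for $-w$. We let $[w]_Q\in[0,\infty]$ be the infimum of all $K$ for which both exist at every $z\in Q$. This quantity is lower semi-continuous in $w$. It is finite if and only if $\partial_tw$, $\nabla w$ and $D^2w$ belong to $L^\infty(Q)$, that is, $w\in W^{1,2}_\infty(Q)$, and then $\nabla w$ is continuous.
\end{itemize}
An \emph{impulse} is a vector $b\in U$ or $e\in E$ labelled by the player who uses it. Its \emph{signed cost} is $\ell(t,b)$ or $-\chi(t,e)$, respectively.

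\subsection{Assumptions}
\begin{ass}\label{ass:data}
\begin{enumerate}[i)]
\item The coefficients $a$ and $\sigma$ are bounded and $\rho$-Lipschitz. The driver satisfies $f(\cdot,0,0)\in\Pi_0$ and
\begin{align*}
|f(z,y,q)-f(z',y',q')|\leq k_f(\rho(z-z')+|y-y'|+|q-q'|).
\end{align*}
\item The sets $U,E\subset\R^d$ are closed and non-empty. The costs $\ell:[0,T]\times U\to[\delta,\infty)$ and $\chi:[0,T]\times E\to[\delta,\infty)$, where $\delta>0$, are continuous and have bounded sublevel sets. They are $C^1$ in $t$, with $|\partial_t\ell|\leq\kappa\ell$ and $|\partial_t\chi|\leq\kappa\chi$.
\item The function $\psi$ is Lipschitz and vanishes at infinity, and $\mcW\psi(T,\cdot)\leq\psi\leq\mcM\psi(T,\cdot)$.
\end{enumerate}
\end{ass}

Decay of the data confines optimal impulses to a bounded set, a role played in \cite{Per} by a growth condition on the impulses. The next assumption is not needed for existence and uniqueness.

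\begin{ass}\label{ass:ell}
There is a $c>0$ such that $\sigma\sigma^\top\geq cI$.
\end{ass}

The costs need not be convex or differentiable in the impulse. We write $p\in\partial\ell(t,b)$ if there are $(t_n,b_n)\to(t,b)$ in $[0,T]\times U$ and positive numbers $r_n,\eps_n\to0$ such that
\begin{align}\label{subgrad}
\ell(t_n,b')\geq\ell(t_n,b_n)+p\cdot(b'-b_n)-\eps_nr_n\quad\text{for all $b'\in U$ with $|b'-b_n|\leq r_n$},
\end{align}
and we define $\partial\chi$ in the same way. If $U$ and the functions $\ell(s,\cdot)$ are convex, this implies the usual inequality $\ell(t,b')\geq\ell(t,b)+p\cdot(b'-b)$ on $U$. An impulse has \emph{price} $p$ at time $t$ if $p\in\partial\ell(t,b)$, respectively $-p\in\partial\chi(t,e)$.

\begin{defn}\label{def:chain}
Let $(x_i)_{i\geq0}$ be a bounded sequence in which each step $x_{i+1}-x_i$ is an impulse. It is a \emph{free chain} at time $t$ if there is a continuous $\phi:\R^d\to\R$ such that, for all $j>i$,
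\begin{align*}
\phi(x_j)-\phi(x_i)&\leq\ell(t,x_j-x_i)&&\text{if the maximizer acts at $x_i$ and $x_j-x_i\in U$},\\
\phi(x_i)-\phi(x_j)&\leq\chi(t,x_j-x_i)&&\text{if the minimizer acts at $x_i$ and $x_j-x_i\in E$},
\end{align*}
with equality when $j=i+1$. A free chain is \emph{resonant} if all its impulses have a common price.
\end{defn}

Thus the accumulated signed cost along a free chain is a continuous function of the state, and the acting player never has a shortcut. Running repeatedly around one of the rectangles in \eqref{plane} gives an example.

\begin{ass}\label{ass:res}
There is no resonant chain at any time $t\in(0,T]$.
\end{ass}

\begin{rem}\label{rem:nfl}
Assumption 2.6 of \cite{Per} requires that every finite sequence of impulses which starts in a given ball, and ends close to where it started, has total signed cost bounded away from zero. As stated, this cannot be satisfied. In that paper large balls are invariant under impulses, and the costs are bounded on them. Let the maximizer act whenever the accumulated signed cost is non-positive, and the minimizer otherwise. Then the pair of state and accumulated cost stays bounded, so it comes arbitrarily close to an earlier value. This is the reason for the function $\phi$ in Definition~\ref{def:chain}.
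\end{rem}

\subsection{Viscosity solutions}
We write $F[v]:=-\partial_tv-\mcL v-f(\cdot,v,\sigma^\top\nabla v)$, and inequalities for $F[v]$ are understood in the viscosity sense~\cite{CIL}. On bounded functions, $\mcW$ and $\mcM$ only involve a compact set of impulses, so they preserve upper and lower semi-continuity. The usual definition can therefore be written as follows.

\begin{defn}
Let $u$ and $w$ be bounded functions on $(0,T]\times\R^d$.
\begin{enumerate}[a)]
\item $u$ is a \emph{subsolution} to \eqref{qvi} if it is u.s.c., $u(T,\cdot)\leq\psi$, and both $u\leq\mcM u$ and $F[u]\leq0$ hold at every point with $t<T$ and $u>\mcW u$.
\item $w$ is a \emph{supersolution} if it is l.s.c., $w(T,\cdot)\geq\psi$, $w\geq\mcW w$ for $t<T$, and $F[w]\geq0$ at every point with $t<T$ and $w<\mcM w$.
\item A \emph{viscosity solution} is both a subsolution and a supersolution.
\end{enumerate}
\end{defn}

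\subsection{Some preliminary results}
For given ellipticity constants, let $\mcP^+(X)$ and $\mcP^-(X)$ be the supremum and the infimum of $\trace(AX)$ over all symmetric $A$ with eigenvalues between them. Consider the inequalities
\begin{align}\label{pucci}
-\partial_tw-\mcP^+(D^2w)\leq K(1+|\nabla w|),\qquad -\partial_tw-\mcP^-(D^2w)\geq-K(1+|\nabla w|).
\end{align}
We let $\mcS$ be the class of continuous functions on $\R\times\R^d$ that satisfy \eqref{pucci} with $K=0$ in the viscosity sense. It is closed under limits, rescaling, change of sign, the reflection $x\mapsto-x$ and addition of linear functions.

\begin{prop}\label{prop:KS}
\begin{enumerate}[a)]
\item If $w$ is continuous and satisfies \eqref{pucci} and $|w|\leq K$ in $Q_2$, then a H\"older norm of $w$ on $Q_1$ is bounded in terms of $K$, $d$ and the ellipticity constants.
\item If $w\in\mcS$, $w(0)=0$ and $w\geq0$ on $Q_r^+$, then $w=0$ on $Q^+_r$.
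\item If $w\in\mcS$ has polynomial growth, $w(0)=0$ and $w\geq0$ everywhere, then $w\equiv0$.
\end{enumerate}
\end{prop}

Parts a) and b) are the Krylov--Safonov estimate and the strong maximum principle, see \cite[Part I]{Wang}. In c), part b) gives $w=0$ for $t\geq0$. Comparison with $\eps e^{-\lambda t}(1+|x|^2)^k$, for large $k$ and $\lambda$, then gives $w=0$ for $t<0$.

We call the equation
\begin{align}\label{semilin}
-\partial_tw-\trace(A(z)D^2w)=G(z,w,\nabla w)\quad\text{in }Q_2
\end{align}
\emph{$K$-admissible} if $K^{-1}I\leq A\leq KI$, $|A(z)-A(z')|\leq K\rho(z-z')$, $|G(z,0,0)|\leq K$ and
\begin{align*}
|G(z,y,q)-G(z',y',q')|\leq K\big((1+|q|)\rho(z-z')+|y-y'|+|q-q'|\big).
\end{align*}
The interior $C^{1,\alpha}$ estimate \cite{CKS,Wang}, followed by the Schauder estimate \cite{Lieb}, gives:

\begin{prop}\label{prop:schauder}
A continuous viscosity solution $w$ to a $K$-admissible equation with $|w|\leq K$ is classical, and $[w]_{Q_1}\leq C(K,d)$.
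\end{prop}

Finally, we recall the standard result for prescribed obstacles, obtained by doubling of variables and Perron's method \cite[Sections 4, 5 and 8]{CIL}. Here $\psi$ and $f(\cdot,0,0)$ need only be bounded instead of vanishing at infinity.

\begin{prop}\label{prop:local}
Let $h^\pm$ be bounded, and uniformly continuous on $[\eta,T]\times\R^d$ for each $\eta>0$, with $h^-(T,\cdot)\leq\psi\leq h^+(T,\cdot)$. Then
\begin{align}\label{local}
\min\{v-h^-,\max\{v-h^+,F[v]\}\}=0,\qquad v(T,\cdot)=\psi,
\end{align}
has a bounded continuous viscosity solution. It lies above every bounded subsolution and below every bounded supersolution, and it is Lipschitz in $x$ if $h^\pm$ are.
\end{prop}

\section{A game of impulse control\label{sec:game}}
When discussing the game we take $f=f(t,x)$ and fix a filtered probability space, satisfying the usual conditions, with a Brownian motion $W$. A \emph{play} from $(t,x)\in(0,T)\times\R^d$ consists of stopping times $t\leq\tau_1\leq\tau_2\leq\cdots\leq T$ and $\mathcal F_{\tau_j}$-measurable impulses, of which the first $N:=\#\{j:\tau_j<T\}$ are carried out. Between impulses the state solves $dX_r=a(r,X_r)dr+\sigma(r,X_r)dW_r$, which defines it up to $\tau_\infty:=\lim_j\tau_j$. With $\pi_j$ denoting the signed cost of impulse number $j$, the payoff on $\{N<\infty\}$ is
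\begin{align*}
J:=\psi(X_T)+\int_t^Tf(r,X_r)dr-\sum_{j=1}^N\pi_j.
\end{align*}
On $\{N=\infty\}$ we set $J:=-\sum_j\pi_j$ if this series diverges to $\pm\infty$. In the remaining case any convention may be used.

Given a solution $v$ to \eqref{qvi}, the \emph{loss} of an impulse from $z$ to $z'$ is $\ell(t,b)-v(z')+v(z)$ for the maximizer and $\chi(t,e)+v(z')-v(z)$ for the minimizer. An impulse is \emph{optimal} if its loss is zero. The \emph{contact strategy} of the maximizer is to request an optimal impulse, chosen as a Borel function of $z$, whenever $v=\mcW v$, and to wait otherwise. Simultaneous requests may be resolved by any rule that serves one of them, after which both players decide anew. We only use two properties of the resulting plays: all impulses of the maximizer are optimal, and $v>\mcW v$ at $(r,X_r)$ for a.e.\ $r<\tau_\infty$. The contact strategy of the minimizer is defined symmetrically.

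\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:data} and \ref{ass:res} hold.
\begin{enumerate}[i)]
\item There is a unique viscosity solution $v\in\Pi_0$ to \eqref{qvi}. It is Lipschitz in $x$ and satisfies $\mcW v\leq v\leq\mcM v$.
\item If Assumption~\ref{ass:ell} also holds, then $v\in W^{1,2}_{\infty,{\rm loc}}((0,T)\times\R^d)$.
\item If in addition $f=f(t,x)$ and $\psi\in C^1$, then $\E[J]\geq v(t,x)$ whenever the maximizer uses the contact strategy, and $\E[J]\leq v(t,x)$ whenever the minimizer does. If both do, then $N<\infty$ a.s. The contact strategies thus form a saddle point, and the game has the value $v$.
\end{enumerate}
\end{thm}

Assumption~\ref{ass:res} is easy to check for the costs in common use.

\begin{prop}\label{prop:criteria}
Let $U$ and $E$ be closed convex cones. There is no resonant chain at time $t$ in each of the following cases.
\begin{enumerate}[a)]
\item $\ell(s,b)=k_1(s)+c_1(s,b)$ and $\chi(s,e)=k_2(s)+c_2(s,e)$, where the $c_i(s,\cdot)$ are convex and positively homogeneous, and $k_1(t)\neq k_2(t)$.
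\item $\ell=k_1+c_1|b|^q$ and $\chi=k_2+c_2|e|^q$, with positive constants, $q>1$ and $c_1k_1^{q-1}\neq c_2k_2^{q-1}$.
\item (The case of \cite{Cosso}.) $E\subset U$, and at time $t$ we always have $\chi(e+e')<\chi(e)+\chi(e')$ and $\ell(b+e+b')<\ell(b)-\chi(e)+\ell(b')$.
\end{enumerate}
\end{prop}

\noindent\emph{Proof.} Suppose that $(x_i)$ is resonant with price $p$. Both $(x_i)$ and $(\phi(x_i))$ are bounded. In cases a) and c) the costs are strictly subadditive, so Definition~\ref{def:chain} with $j=i+2$ shows that the players alternate. In case c), taking $j=i+3$ gives a contradiction.

In case a), testing the subgradient inequality with $0$ and $2b$ gives $c_1(t,b)=p\cdot b$ for each impulse $b$ of the chain. Likewise $c_2(t,e)=-p\cdot e$. Hence
\begin{align*}
\phi(x_{2n})-\phi(x_0)=n(k_1(t)-k_2(t))+p\cdot(x_{2n}-x_0),
\end{align*}
which is unbounded.

In case b), both players must act. By strict convexity they always use the same impulses $b$ and $e$, which are non-zero since they change $\phi$. By scaling, $p\cdot b=qc_1|b|^q$ and $-p\cdot e=qc_2|e|^q$. If $\theta$ is a limit point of the fraction of steps made by the maximizer, boundedness gives
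\begin{align*}
\theta b+(1-\theta)e=0,\qquad\theta\ell(b)=(1-\theta)\chi(e),
\end{align*}
so that $0<\theta<1$. Multiplying the first identity by $p$ gives $\theta c_1|b|^q=(1-\theta)c_2|e|^q$, and the second becomes $\theta k_1=(1-\theta)k_2$. Since also $\theta|b|=(1-\theta)|e|$, we get $c_1k_1^{q-1}=c_2k_2^{q-1}$.\qed

\subsection{Some preliminary estimates}
Propositions~\ref{prop:comp} and \ref{prop:exist} give a unique solution $v\in\Pi_0$ and show that it is Lipschitz in $x$. We keep this $v$ fixed until the end of Section~\ref{sec:prob}, except in Subsection~\ref{sec:state}. Part a) below completes the proof of Theorem~\ref{thm:main}.i).

\begin{lem}\label{lem:basic}
\begin{enumerate}[a)]
\item $\mcW v\leq v\leq\mcM v$, so all losses are non-negative.
\item There is a ball that contains both end points of every impulse with loss at most $\delta/2$.
\item Under Assumption~\ref{ass:ell}, $v$ satisfies \eqref{pucci} in $(0,T)\times\R^d$ for some $K$, and $v$ is $\rho$-Lipschitz.
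\end{enumerate}
\end{lem}

\noindent\emph{Proof.} Starting from $z=(t,x)$ with $t<T$, let the maximizer make optimal impulses for as long as $v=\mcW v$. Each of them raises $v$ by at least $\delta$, so after finitely many steps we reach a point $z'=(t,x+\zeta)$ where $v>\mcW v$. Let $\Xi(s)$ be the total cost of these impulses, evaluated at time $s$. Then $|\Xi'(t)|\leq2\kappa\|v\|_\infty$, and $v\geq\mcW v$ gives
\begin{align}\label{shift}
v(s,y)\geq v(s,y+\zeta)-\Xi(s)\quad\text{for all $(s,y)$, with equality at $z$.}
\end{align}
Since $v(z')\leq\mcM v(z')$, we find for every $e\in E$ that
\begin{align*}
v(z)\leq v(t,x+\zeta+e)+\chi(t,e)-\Xi(t)\leq v(t,x+e)+\chi(t,e).
\end{align*}
This proves a).

An impulse as in b) costs at most $2\|v\|_\infty+\delta/2$, so its length is bounded. It changes $v$ by at least $\delta/2$, so one of its end points lies in the bounded set $\{|v|\geq\delta/4\}$.

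For c), let $\varphi$ touch $v$ from above at $z$. By \eqref{shift}, the function $\varphi(s,y-\zeta)+\Xi(s)$ touches $v$ from above at $z'$, where $F[v]\leq0$. This gives the first inequality in \eqref{pucci}. In view of a), the second follows in the same way from the impulses of the minimizer. Finally, for $t<s$ we compare $v$ with
\begin{align*}
v(s,x_0)\pm\big(C(\eps^2+|x-x_0|^2)^{1/2}+C'(1+\eps^{-1})(s-t)\big).
\end{align*}
Evaluating at $x=x_0$ and choosing $\eps=(s-t)^{1/2}$ gives the estimate in time.\qed\\

Part a) and its mirror image also show that the min-max and max-min versions of \eqref{qvi} have the same solution.

\section{Regularity of the viscosity solution\label{sec:reg}}
We now prove Theorem~\ref{thm:main}.ii). After a local estimate, we show that $v$ is regular wherever it has a linear blow-up. We then show that all blow-ups are linear.

\subsection{A local estimate}
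\begin{lem}\label{lem:local}
Let \eqref{semilin} be $K$-admissible, let $w$ be continuous with $|w|\leq K$ in $Q_2$, and let $\Gamma^-,\Gamma^+\subset Q_2$ be relatively closed. Assume that
\begin{enumerate}[a)]
\item $w$ is a subsolution to \eqref{semilin} outside $\Gamma^-$ and a supersolution outside $\Gamma^+$;
\item $w$ has a lower $K$-paraboloid in $Q_2$ at each point of $\Gamma^-$, and an upper one at each point of $\Gamma^+$.
\end{enumerate}
Then $[w]_{Q_1}\leq C(K,d)$.
\end{lem}

\noindent\emph{Proof.} \textbf{Step 1:} A test function that touches $w$ from above at a point of $\Gamma^-$ also lies above the lower paraboloid. Hence $\partial_t\varphi\geq-K$ and $D^2\varphi\geq-2KI$ there. Together with a) and the symmetric argument, this shows that $w$ satisfies \eqref{pucci} in $Q_2$, with a constant depending only on $K$ and $d$.

\textbf{Step 2:} Let $\Gamma:=\Gamma^-\cup\Gamma^+$ and $z_0\in\Gamma\cap Q_{3/2}$, and let $l(z):=w(z_0)+p\cdot(x-x_0)$ be the affine part of the paraboloid at $z_0$. We claim that
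\begin{align}\label{growth}
|w-l|\leq C\rho(\cdot-z_0)^2\quad\text{in }Q_2.
\end{align}
Otherwise there are examples $(w_n,z_n,l_n)$, say with lower paraboloids, for which \eqref{growth} fails with $C=n$. Let $S_n(r)$ be the supremum of $|w_n-l_n|$ over $Q_r(z_n)\cap Q_2$, and set $r_n:=\sup\{r:S_n(r)>nr^2\}>0$. The $S_n$ are uniformly bounded, so $r_n\to0$, and $S_n(r_n)=nr_n^2$ for large $n$. The functions
\begin{align*}
u_n(s,y):=(w_n-l_n)(t_n+r_n^2s,x_n+r_ny)/(nr_n^2)
\end{align*}
satisfy $u_n(0)=0$, $\sup_{Q_1}|u_n|=1$, $|u_n|\leq1\vee\rho^2$ and $u_n\geq-K\rho^2/n$. By Step 1 they satisfy \eqref{pucci} with right-hand sides $\pm C(n^{-1}+r_n|\nabla u_n|)$. Proposition~\ref{prop:KS}.a) gives a subsequential limit $u\in\mcS$ of quadratic growth with $u\geq0$, $u(0)=0$ and $u\not\equiv0$. This contradicts Proposition~\ref{prop:KS}.c).

\textbf{Step 3:} Let $z\in Q_1$, and let $2r$ be its $\rho$-distance to $\Gamma$. We need both paraboloids at $z$. If $r=0$, they are given by \eqref{growth}. If $r\geq1/8$, they are given by Proposition~\ref{prop:schauder} in $Q_{1/4}(z)$ and the bound on $w$. Otherwise choose a nearest point $z_0\in\Gamma$, with $l$ and $p$ as in Step 2. The function $(w-l)(t+r^2s,x+ry)/r^2$ is bounded by $C$ in $Q_2$, where it solves a $C$-admissible equation. Proposition~\ref{prop:schauder} gives $|\nabla w(z)-p|\leq Cr$ and
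\begin{align*}
|w(z')-w(z)-\nabla w(z)\cdot(x'-x)|\leq C\rho(z'-z)^2
\end{align*}
for $z'\in Q_r(z)$. For $\rho(z'-z)\geq r$, the same inequality follows from \eqref{growth} at $z$ and $z'$ and the bound on $|\nabla w(z)-p|$.\qed

\subsection{Blow-ups along optimal impulses}
Fix $t_0\in(0,T)$ and let $Z:=\{t_0\}\times\bar B$, where $\bar B$ is any closed ball containing the ball in Lemma~\ref{lem:basic}.b). By Lemma~\ref{lem:basic}.a), an infinite sequence of consecutive optimal impulses in $Z$ is a free chain, with $\phi=v(t_0,\cdot)$. Assumption~\ref{ass:res} therefore has the following consequence.
\begin{itemize}
\item[$(*)$] Let $p\in\R^d$ and $Z'\subset Z$. If from every point of $Z'$ there is an optimal impulse of price $p$ that ends in $Z'$, then $Z'$ is empty.
\end{itemize}

A \emph{blow-up at $z\in Z$} is a limit of rescalings $v_{z_n,r_n}$ with $z_n\to z$ and $r_n\to0$. By Lemma~\ref{lem:basic}.c), every such sequence has a convergent subsequence, and the blow-ups are uniformly $\rho$-Lipschitz members of $\mcS$ that vanish at the origin. The set $\mcB$ of all blow-ups at points of $Z$ is invariant under $w\mapsto w_{h,r}$, and a diagonal argument shows that it is compact.

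Let $\Gamma_n^-$ and $\Gamma_n^+$ be the contact sets $\{v=\mcW v\}$ and $\{v=\mcM v\}$ in the rescaled variables. The functions $v_{z_n,r_n}$ satisfy hypothesis a) of Lemma~\ref{lem:local} with these sets. The corresponding equations are uniformly admissible, with $A_n\to\frac12\sigma\sigma^\top(z)$ and $G_n\to0$.

\begin{lem}\label{lem:transfer}
Let $z_n\to z\in Z$, $r_n\to0$ and $v_{z_n,r_n}\to w$. Suppose that the maximizer has an optimal impulse from $z_n$ to $z_n'$ for every $n$. Along a subsequence, these impulses converge to an optimal impulse from $z$ to some $z'\in Z$, we have
\begin{align}\label{order}
v_{z_n,r_n}(s,y)\geq v_{z'_n,r_n}(s,y)-Cr_n|s|,
\end{align}
and $v_{z_n',r_n}$ converges to a blow-up $w'\leq w$. If $w$ has gradient $p$ at the origin, then so has $w'$, and the limiting impulse has price $p$. The same holds for the minimizer, with $z_n$ and $z_n'$ interchanged in \eqref{order} and $w'\geq w$.
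\end{lem}

\noindent\emph{Proof.} The impulses $b_n$ are bounded, and $v(s,y)\geq v(s,y+b_n)-\ell(s,b_n)$ with equality at $z_n$. This gives the first assertions.

Suppose that $w$ has gradient $p$ at the origin. Every limit point $u$ of $w'_{0,r}$ as $r\to0$ belongs to $\mcS$ and satisfies $u\leq L_p$ and $u(0)=0$. By Proposition~\ref{prop:KS}.c), $u=L_p$. Hence $w'$ has gradient $p$ at the origin, and $v_{z_n',\theta_nr_n}\to L_p$ if $\theta_n\to0$ slowly enough. Optimality of $b_n$ means that
\begin{align*}
\ell(t_n,b')-\ell(t_n,b_n)\geq v(t_n,x_n+b')-v(t_n,x_n+b_n),\quad\forall b'\in U.
\end{align*}
Thus \eqref{subgrad} holds with the radii $\theta_nr_n$. The proof for the minimizer is symmetric.\qed

\begin{lem}\label{lem:flat}
If $z_n\to z\in Z$, $r_n\to0$ and $v_{z_n,r_n}\to L_p$, then $\limsup_n[v_{z_n,r_n}]_{Q_1}<\infty$.
\end{lem}

\noindent\emph{Proof.} Fix $p$, and let $Z'$ be the set of $z\in Z$ at which the statement fails for some sequence. Take $z\in Z'$ and such a sequence $v_n:=v_{z_n,r_n}$ with $[v_n]_{Q_1}\to\infty$. Hypothesis b) of Lemma~\ref{lem:local} cannot hold with a fixed constant for infinitely many $n$. Passing to a subsequence and using symmetry, we may thus assume that there are $K_n\to\infty$ and $h_n\in\Gamma_n^-\cap Q_2$ such that $v_n$ has no lower $K_n$-paraboloid at $h_n$ in $Q_2$.

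Let $\hat z_n\to z$ be the points that correspond to $h_n$ in the original variables. Then $v_{\hat z_n,4r_n}=(v_n)_{h_n,4}\to L_p$, and there are optimal impulses from $\hat z_n$ to points $z_n'$. Lemma~\ref{lem:transfer} gives an optimal impulse of price $p$ from $z$ to $z'=\lim z_n'$. By Proposition~\ref{prop:KS}.c), the limit $w'\leq L_p$ of $v_{z_n',4r_n}$ equals $L_p$.

If $z'\notin Z'$, then $[v_{z_n',4r_n}]_{Q_1}$ is bounded for large $n$. By \eqref{order}, $v_{\hat z_n,4r_n}$ then has a lower $C$-paraboloid at the origin in $Q_1$, with $C$ independent of $n$. So $v_n$ has one at $h_n$ in $Q_4(h_n)\supset Q_2$, which is a contradiction. Hence $z'\in Z'$, and $Z'$ is empty by $(*)$.\qed\\

Fix a metric for locally uniform convergence, and let $\omega(w)$ be the distance from $w$ to the compact set of those $L_p$ for which $|p|$ is at most the Lipschitz constant of $v$ in $x$. Then $\omega$ is continuous, and a blow-up $w$ is linear if and only if $\omega(w)=0$.

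\begin{cor}\label{cor:eps}
There are $\eps_0,C_0>0$ such that $[w]_{Q_1}\leq C_0$ for all $w\in\mcB$ with $\omega(w)\leq\eps_0$.
\end{cor}

\noindent\emph{Proof.} Otherwise there are $w_k\in\mcB$ with $w_k\to L_p$ and $[w_k]_{Q_1}>k$. By lower semi-continuity of $[\,\cdot\,]_{Q_1}$, we can replace $w_k$ by rescalings $v_{z_k,r_k}$ with the same two properties and with $r_k+{\rm dist}(z_k,Z)\to0$. A subsequence contradicts Lemma~\ref{lem:flat}.\qed

\subsection{A Liouville theorem}
\begin{lem}\label{lem:rigid}
Let $w\in\mcS$ be $\rho$-Lipschitz, and $m$-Lipschitz in $x$. Suppose that $|\nu|=1$ and that $w(0,-s\nu)=-ms$ for $0\leq s<s_0$, where $s_0\in(0,\infty]$. Then $w$ has gradient $m\nu$ at the origin. If $s_0=\infty$, then $w=L_{m\nu}$.
\end{lem}

\noindent\emph{Proof.} The first assertion follows from the second, applied to the limit points of $w_{0,r}$. So let $s_0=\infty$, and set $u:=w-L_{m\nu}$ and $u_s(t,x):=u(t,x-s\nu)$ for $s\geq0$. These functions vanish at the origin and are uniformly $\rho$-Lipschitz. They increase with $s$ because $w$ is $m$-Lipschitz. Their limit $u_\infty\geq u$ belongs to $\mcS$ and is invariant under translations along $\nu$. Moreover, $u_\infty+L_{m\nu}$ is $m$-Lipschitz in $x$, so for $y\perp\nu$ and $s>0$,
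\begin{align*}
u_\infty(t,x+y)-u_\infty(t,x)+ms\leq m(s^2+|y|^2)^{1/2}.
\end{align*}
Letting $s\to\infty$ shows that $u_\infty$ does not depend on $x$. A member of $\mcS$ that depends only on $t$ is constant, so $u_\infty=0$. Thus $u\leq0$ and $u(0)=0$, and Proposition~\ref{prop:KS}.c) gives $u=0$.\qed

\begin{prop}\label{prop:liouville}
Every $w\in\mcB$ is linear.
\end{prop}

\noindent\emph{Proof.} Suppose not, and let $m$ be the supremum of the Lipschitz constants in $x$ of the non-linear members of $\mcB$. Then $0<m<\infty$, since a blow-up that does not depend on $x$ vanishes. In the first two steps we show that no non-linear blow-up has a gradient of length $m$ at the origin. In the third we construct one that has.\\

\textbf{Step 1:} \emph{If $w\in\mcB$ has gradient $p$ at the origin and $|p|=m$, then $w=L_p$ on $Q_r^+$ for some $r>0$.}

Fix $p=m\nu$, and let $Z'$ be the set of $z\in Z$ at which some blow-up violates this statement. Take $z\in Z'$ and such a blow-up $w=\lim v_{z_n,r_n}$. It is non-linear, and hence $m$-Lipschitz in $x$.

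Suppose that some $Q_r$ is disjoint from $\Gamma_n^-\cup\Gamma_n^+$ for infinitely many $n$. Then $w$ is a smooth solution to $\partial_tw+\frac12\trace(\sigma\sigma^\top(z)D^2w)=0$ in $Q_r$. So is $\nu\cdot\nabla w$, which attains its maximum $m$ at the origin. By the strong maximum principle, $\nu\cdot\nabla w=m$ on $Q_r^+$. As $|\nabla w|\leq m$, this gives $\nabla w=p$, and then $\partial_tw=0$, on $Q_r^+$. This contradicts the choice of $w$.

Along a subsequence, there are therefore contact points of one and the same player that tend to the origin in the rescaled variables. Moving the centers $z_n$ to these points does not change the limit $w$. Lemma~\ref{lem:transfer} gives an optimal impulse of price $p$ from $z$ to some $z'$. It also gives a blow-up $w'$ at $z'$, with gradient $p$ at the origin, such that $w-w'$ has one sign. If $w'=L_p$ on some $Q_r^+$, then $w=L_p$ there by Proposition~\ref{prop:KS}.b), which is excluded. Hence $z'\in Z'$, and $Z'$ is empty by $(*)$.\\

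\textbf{Step 2:} \emph{Every $w$ as in Step 1 is linear.}

Otherwise $w$ is $m$-Lipschitz in $x$. Let $s_0$ be the supremum of all $s'$ such that $w(0,s\nu)=ms$ for $0\leq s\leq s'$. By Step 1, $s_0>0$. If $s_0<\infty$, then the blow-up $w_{(0,s_0\nu),1}$ has gradient $p$ at the origin by Lemma~\ref{lem:rigid}. Step 1 then extends the identity $w(0,s\nu)=ms$ beyond $s_0$, which is impossible. So $s_0=\infty$, and Lemma~\ref{lem:rigid} applied to $-w(t,-x)$ gives $w=L_p$, a contradiction.\\

\textbf{Step 3:} By the definition of $m$, after translating and rescaling, there are non-linear $w_k\in\mcB$ and unit vectors $\nu_k\to\nu$ such that $w_k(0,-\nu_k)\to-m$. We may assume that $w_k\to w\in\mcB$. The limit is $m$-Lipschitz in $x$ with $w(0,-\nu)=-m$, so $w(0,-s\nu)=-ms$ for $s\in[0,1]$. By Lemma~\ref{lem:rigid} and Step 2, $w=L_p$ with $p=m\nu$. For large $k$ we thus have $\omega(w_k)<\eps_0$.

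Set $p_k:=\nabla w_k(0)$, which exists by Corollary~\ref{cor:eps} and is unchanged by rescaling at the origin. That corollary gives
\begin{align}\label{epsreg}
|(w_k)_{0,R}-L_{p_k}|\leq C_0\rho^2\quad\text{in $Q_1$, whenever }\omega((w_k)_{0,R})\leq\eps_0.
\end{align}
Taking $R=1$ shows that $p_k\to p$. If $\omega((w_k)_{0,R})\leq\eps_0$ for all $R\geq1$, then $|w_k-L_{p_k}|\leq C_0\rho^2/R$ in $Q_R$ for all such $R$, and $w_k$ would be linear. By continuity, there is therefore an $R_k>1$ with $\omega((w_k)_{0,R_k})=\eps_0$.

Let $\hat w\in\mcB$ be a limit point of $(w_k)_{0,R_k}$. Then $\omega(\hat w)=\eps_0$, so $\hat w$ is non-linear. By \eqref{epsreg}, it has gradient $p$ at the origin. This contradicts Step 2.\qed\\

\noindent\emph{Proof of Theorem~\ref{thm:main}.ii).} Let $z\in Z$, and choose $r_n\to0$ such that $v_{z,r_n}$ converges. The limit is linear by Proposition~\ref{prop:liouville}, so Lemma~\ref{lem:flat} gives $[v_{z,r_n}]_{Q_1}<\infty$ for some $n$. Hence $v\in W^{1,2}_\infty(Q_{r_n}(z))$. Since $t_0$ and the ball $\bar B$ were arbitrary, the result follows.\qed

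\subsection{State-dependent impulses\label{sec:state}}
In the setting of \cite{Per} the gradient is no longer conserved. Lemma~\ref{lem:local} still shows that singularities can only arise from infinite sequences of optimal impulses, provided that the obstacles are ordered. Let $U$ and $E$ be compact and
\begin{align*}
\mcW v(z)=\max_{b\in U}\{v(t,x+\xi(z,b))-\ell(z,b)\},\qquad\mcM v(z)=\min_{e\in E}\{v(t,x+\gamma(z,e))+\chi(z,e)\}.
\end{align*}
We assume that $\xi$, $\gamma$, $\ell$ and $\chi$ are jointly continuous, and locally bounded in $W^{1,2}_\infty$ as functions of $z$, uniformly in $b$ and $e$. The functions $a$, $\sigma$ and $f$ are as in Assumptions~\ref{ass:data}.i) and \ref{ass:ell}, but the conditions need only hold locally in $z$, and no decay is required.

\begin{prop}\label{prop:state}
Let $v$ be a continuous viscosity solution with $v\leq\mcM v$, not necessarily bounded. Call a point singular if $v$ is not of class $W^{1,2}_\infty$ in any neighborhood of it. From every singular point there is an optimal impulse to a singular point. In particular, $v\in W^{1,2}_{\infty,{\rm loc}}$ if there is no infinite sequence of consecutive optimal impulses.
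\end{prop}

\noindent\emph{Proof.} The end points of the optimal impulses from $z$ form a compact set, possibly empty. Suppose that it contains no singular point. By continuity and compactness, optimal impulses from points near $z$ end near this set. Hence there are $r,K>0$ such that, whenever $b$ is optimal at some $\hat z\in Q_r(z)$, the function
\begin{align*}
g(z'):=v(t',x'+\xi(z',b))-\ell(z',b)
\end{align*}
satisfies $[g]_{Q_r(z)}\leq K$. Since $g\leq v$ with equality at $\hat z$, the function $v$ has a lower $K$-paraboloid at $\hat z$ in $Q_r(z)$. Upper paraboloids on $\{v=\mcM v\}$ are obtained in the same way. After rescaling, Lemma~\ref{lem:local} shows that $z$ is not singular.\qed

\section{Probabilistic representation\label{sec:prob}}
We turn to Theorem~\ref{thm:main}.iii) and work under its hypotheses. The point is that a player who forces infinitely many impulses must lose an infinite amount, although free loops are available. Let $s_j\geq0$ be the loss of impulse number $j$ in a play.

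\begin{lem}\label{lem:loss}
In every play, $\sum_js_j=\infty$ a.s.\ on $\{N=\infty\}$.
\end{lem}

\noindent\emph{Proof.} Since $a$ and $\sigma$ are bounded, the process $\int a\,dr+\int\sigma\,dW$ is a.s.\ continuous on $[t,\tau_\infty]$. Consider such an outcome, and suppose that $N=\infty$ and $s_j\to0$. The displacement of the state between consecutive impulses tends to zero, and by Lemma~\ref{lem:basic}.b) the impulses eventually take place in a fixed ball. A diagonal argument gives $n_k\to\infty$ such that, for every $i$, the impulses with numbers $n_k+i$ eventually belong to one player and converge together with their end points. The limit is a bounded sequence of consecutive optimal impulses at time $\tau_\infty$. It is thus a free chain with $\phi:=v(\tau_\infty,\cdot)$.

The function $\phi$ is $C^1$, by Theorem~\ref{thm:main}.ii) or because $\phi=\psi$. If $b$ is optimal at $x$, then $y\mapsto\phi(y+b)-\phi(y)$ is maximal at $x$, so $\nabla\phi(x)=\nabla\phi(x+b)$. Moreover, $\ell(\tau_\infty,b')-\ell(\tau_\infty,b)\geq\phi(x+b')-\phi(x+b)$ for all $b'\in U$, so this gradient is a price of $b$. The same holds for the minimizer. The chain is therefore resonant, contrary to Assumption~\ref{ass:res}.\qed\\

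\noindent\emph{Proof of Theorem~\ref{thm:main}.iii).} Suppose that the maximizer uses the contact strategy. By part ii), $\partial_tv+\mcL v\geq-f$ a.e.\ on $\{v>\mcW v\}$. It\^o's formula holds for functions in $W^{1,2}_{\infty,{\rm loc}}$ along a uniformly elliptic diffusion, and such a diffusion spends zero time in Lebesgue null sets \cite[Chapter 2]{Krylov}. We apply the formula between impulses, after localization, and use the continuity of $v$ at $T$.

Impulse number $j$ changes $v$ by $\pi_j+s_j$, since $s_j=0$ for the impulses of the maximizer. The martingale
\begin{align*}
M_r:=\int_t^{r\wedge\tau_\infty}(\nabla v)^\top\sigma(r',X_{r'})\,dW_{r'}
\end{align*}
has a bounded integrand. On $\{N<\infty\}$, summation gives $J\geq v(t,x)+M_T$. On $\{N=\infty\}$ it gives
\begin{align*}
-\sum_{j\leq n}\pi_j\geq\sum_{j\leq n}s_j+M_{\tau_n}-2\|v\|_\infty-T\|f\|_\infty,
\end{align*}
so that $J=+\infty$ by Lemma~\ref{lem:loss}. Hence $\E[J]\geq v(t,x)$. The inequality for the minimizer is symmetric.

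If both players use their contact strategies, the play is defined by the successive hitting times of the closed set $\{v=\mcW v\}\cup\{v=\mcM v\}$. All losses then vanish, and Lemma~\ref{lem:loss} gives $N<\infty$ a.s.\qed

\section{Equal fixed costs\label{sec:equal}}
We do not claim that every resonant pair of costs leads to an ill-posed problem. However, the condition $k_1\neq k_2$ in Proposition~\ref{prop:criteria}.a) cannot be removed, either for uniqueness or for smooth fit.

\begin{thm}\label{thm:counter}
Let $U=E$ be the first coordinate axis, and let $\ell=2+c|b|$ and $\chi=2+c|e|$ with $c>0$.
\begin{enumerate}[a)]
\item For $d=1$ there are smooth data satisfying Assumptions~\ref{ass:data} and \ref{ass:ell} for which \eqref{qvi} has a continuum of solutions in $\Pi_0$.
\item For $d=5$ there are smooth data for which \eqref{qvi} has a bounded solution that is Lipschitz in $x$, but is not everywhere differentiable in $x$ for any $t<T$. The data depend on the state only through $x_1$ and satisfy Assumptions~\ref{ass:data} and \ref{ass:ell}, with decay as $|x_1|\to\infty$. All optimal impulses take place in $\{|x_1|<3\}$.
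\end{enumerate}
\end{thm}

Section~\ref{sec:reg} uses decay only to obtain compact sets $Z$ that are invariant under optimal impulses. Such sets exist in b), so the singularity is due to resonance.\\

\noindent\emph{Proof.} Write $x=s$ if $d=1$, and $x=(s,y,y')\in\R\times\R^2\times\R^2$ if $d=5$. Choose $\beta\in C_c^\infty(\R)$ with $|\beta'|\leq c$ and $\beta(s)=cs$ on $[-3,3]$. Choose $[0,1]$-valued functions $\alpha_+\in C_c^\infty((0,3))$ and $\zeta_+\in C^\infty_c((1,2))$ with $\alpha_+=1$ on $[1,2]$ and $\zeta_+(3/2)=1$. Set $\alpha_-(s):=\alpha_+(-s)$, $\zeta_-(s):=\zeta_+(-s)$ and $\alpha:=\alpha_+-\alpha_-$. The data are
\begin{align*}
\psi:=\beta+\alpha,\qquad f(z,v,q):=\lambda(\beta+2\alpha-v),\qquad\mcL:=\partial_s^2+(1+6\alpha_-)\Delta_y+(1+6\alpha_+)\Delta_{y'},
\end{align*}
where $\lambda\geq1$ is chosen below and the last two terms are absent if $d=1$.

For $d=1$ let $g:=1$. For $d=5$ let $g=g(y,y')$ have compact support, be smooth outside the origin, and equal $(|y'|^2-|y|^2)/R$ near the origin, where $R^2=|y|^2+|y'|^2$. With $\vartheta:=|y|^2/R^2$, a computation near the origin gives
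\begin{align*}
R\Delta_yg=-6+11\vartheta-6\vartheta^2\in[-6,-\tfrac{23}{24}].
\end{align*}
By symmetry, $R\Delta_{y'}g\in[\frac{23}{24},6]$. Since $7\cdot\frac{23}{24}>6$, we get
\begin{align}\label{LO}
(7\Delta_y+\Delta_{y'})g\leq C,\qquad(\Delta_y+7\Delta_{y'})g\geq-C\qquad\text{for }R>0.
\end{align}
Let $H:=\theta(T-t)g$ for $\theta\in(0,\theta_0]$, where $\theta_0$ is so small that $|H|\leq1/4$. Let $v$ solve \eqref{local} with the obstacles $h^\pm:=\beta+H\pm1$. Then $v$ is bounded and Lipschitz in $x$. We locate its contact sets by means of the barriers
\begin{align*}
w^\pm:=\beta\pm(1-\zeta_\mp)(\tfrac12+2\alpha_\pm)+\zeta_\mp(H\mp1).
\end{align*}
They satisfy $w^+\geq h^-$, $w^+(T,\cdot)\geq\psi$ and $w^+-\beta-2\alpha\geq1/2$. On the support of $\zeta_-$ we have $\alpha_-=1$ and $\alpha_+=0$. Hence $(\partial_t+\mcL)w^+\leq C$, uniformly in $\theta$, where for $d=5$ we use \eqref{LO} and assume $R>0$.

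This bound also holds in the viscosity sense on $\{R=0\}$. Where $\zeta_->0$, no test function touches $w^+$ from below. Where $\zeta_-=0$, the restrictions of $w^+$ to the coordinate lines are smooth with bounded derivatives, and $\mcL$ contains no mixed derivatives.

Consequently $F[w^+]\geq\lambda/2-C\geq0$ for large $\lambda$, and $v\leq w^+$. Symmetrically, $v\geq w^-$. It follows that
\begin{align*}
\{s=-\tfrac32\}\subset\{v=h^-\}\subset\{-3<s<0\},\qquad\{s=\tfrac32\}\subset\{v=h^+\}\subset\{0<s<3\}.
\end{align*}
Since $h^-\leq v\leq h^+$ and $H$ does not depend on $s$, we have $\mcW v\leq v\leq\mcM v$. Moreover, an optimal impulse must join the two contact sets. Conversely, from a point where $v=h^-$ the impulse to $s=3/2$ raises $v$ by exactly its cost, so $v=\mcW v$ there. In the same way $v=\mcM v$ wherever $v=h^+$. Thus $v$ solves \eqref{qvi}.

The data do not depend on $\theta$, while $v=-\frac32c-1+\theta(T-t)g$ on $\{s=-3/2\}$. This gives b), and a continuum of solutions in a). Finally, for $d=1$ and large $|s|$ we have $-\partial_tv-\partial_s^2v+\lambda v=0$ with zero terminal value. Comparison with $\pm Ce^{-|s|}$ shows that $v\in\Pi_0$.\qed

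\begin{rem}\label{rem:EM}
The construction also works for $c=0$. For $d=1$, the functions $e^{-\lambda t}v$ then solve both versions of the QVI with the costs $2e^{-\lambda t}$ and a driver that depends only on $(t,x)$. These data satisfy hypotheses (H1)--(H4) of \cite{EM}, which therefore do not suffice for uniqueness of bounded continuous solutions.
\end{rem}

\appendix
\section{Comparison principle and existence\label{app}}
Here we only use Assumptions~\ref{ass:data} and \ref{ass:res}. The comparison principle and the Lipschitz estimate are proved together.

\begin{prop}\label{prop:comp}
There is a constant $C$, independent of the costs, such that every subsolution $u\in\Pi_0$ and every supersolution $w\in\Pi_0$ satisfy $u(t,x)-w(t,y)\leq C|x-y|$.
\end{prop}

\noindent\emph{Proof.} Let $k_\psi\geq1$ be a Lipschitz constant of $\psi$. For $\eps,\eta>0$ and $\lambda$ chosen below, set
\begin{align*}
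\varphi(t,x)&:=k_\psi e^{\lambda(T-t)}(\eps^2+|x|^2)^{1/2},\\
\Phi(t,x,y)&:=e^{k_ft}\big(u(t,x)-w(t,y)-\varphi(t,x-y)\big)-\eta/t.
\end{align*}
It suffices to show that $\Phi\leq0$. Otherwise $\Phi$ has a positive maximum, and the set $D$ of maximum points is a compact subset of $(0,T)\times\R^{2d}$. On $D$, the difference between the u.s.c.\ function $u(t,x)$ and the l.s.c.\ function $w(t,y)$ is continuous. Hence both are continuous on $D$.\\

\textbf{Step 1:} \emph{Some $(t,x,y)\in D$ satisfies $u(t,x)>\mcW u(t,x)$ and $w(t,y)<\mcM w(t,y)$.}

Suppose not. Take $(t,x,y)\in D$, set $p:=\nabla\varphi(t,x-y)$ and suppress $t$. If $u(x)\leq\mcW u(x)$, choose $b$ with $u(x+b)-u(x)\geq\ell(b)$. For every $b'\in U$ we have $w(y+b')-w(y)\leq\ell(b')$, so maximality gives
\begin{align*}
\ell(b)-\ell(b')&\leq\big(u(x+b)-u(x)\big)-\big(w(y+b')-w(y)\big)\\
&\leq\varphi(x-y+b-b')-\varphi(x-y)=p\cdot(b-b')+O(|b-b'|^2).
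\end{align*}
Thus $b$ has price $p$. Taking $b'=b$ shows that $(t,x+b,y+b)\in D$, and that both $u$ and $w$ increase by exactly $\ell(b)$.

If instead $u(x)>\mcW u(x)$, then $u(x)\leq\mcM u(x)$ and, by our supposition, $w(y)\geq\mcM w(y)$. Choose $e$ with $w(y)-w(y+e)\geq\chi(e)$. Comparing with the point $(t,x+e',y+e)$ gives in the same way
\begin{align*}
\chi(e)-\chi(e')\leq p\cdot(e'-e)+O(|e'-e|^2),\quad\forall e'\in E.
\end{align*}
Thus $e$ has price $p$. Again $(t,x+e,y+e)\in D$, and both $u$ and $w$ decrease by exactly $\chi(e)$.

Neither step changes $t$ or $x-y$, so neither changes $p$. Iteration gives points $(t,x_i,y_i)\in D$ joined by impulses of price $p$. Let $\phi$ be a continuous extension of $u(t,\cdot)$ from the closure of $\{x_i\}$. If the maximizer acts at $x_i$, the inequality in Definition~\ref{def:chain} follows from $\phi(x_j)-\phi(x_i)=w(y_j)-w(y_i)$ and $w\geq\mcW w$. If the minimizer acts, it follows from $u(x_i)\leq\mcM u(x_i)$. So $(x_i)$ is a resonant chain, a contradiction.\\

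\textbf{Step 2:} Take the point from Step 1 and write $\bar u:=u(t,x)$ and $\bar w:=w(t,y)$. Note that $\bar u>\bar w$. By semi-continuity of $\mcW u$ and $\mcM w$, there is a $c>0$ such that $F[u]\leq0$ near $(t,x)$ wherever $u>\bar u-c$, and $F[w]\geq0$ near $(t,y)$ wherever $w<\bar w+c$. The theorem on sums \cite[Theorem 8.3]{CIL} therefore applies to $u\vee(\bar u-c)$ and $w\wedge(\bar w+c)$. It gives limiting jets $(\theta_1,p,X)$ of $u$ and $(\theta_2,p,Y)$ of $w$ such that
\begin{gather*}
\theta_2-\theta_1\geq\lambda\varphi+k_f(\bar u-\bar w-\varphi),\\
\trace(\sigma\sigma^\top(t,x)X)-\trace(\sigma\sigma^\top(t,y)Y)\leq3|D^2\varphi|\,|\sigma(t,x)-\sigma(t,y)|^2.
\end{gather*}
Each of $|x-y|$, $|p||x-y|$ and $|D^2\varphi||x-y|^2$ is at most $\varphi$. Subtracting the two viscosity inequalities thus yields
\begin{align*}
\theta_2-\theta_1\leq C_1\varphi+k_f(\bar u-\bar w),
\end{align*}
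where $C_1$ depends only on $d$ and the Lipschitz constants of $a$, $\sigma$ and $f$. For $\lambda>C_1+k_f$ this is a contradiction.\qed

\begin{prop}\label{prop:exist}
There is a viscosity solution $v\in\Pi_0$ to \eqref{qvi}. It is unique in $\Pi_0$ and Lipschitz in $x$.
\end{prop}

\noindent\emph{Proof.} Let $v_0:=e^{-\kappa(T-t)}\psi$, and let $v_{k+1}$ solve \eqref{local} with $h^-=\mcW v_k$ and $h^+=\mcM v_k$. Suppose that $w^-\leq v_0\leq w^+$ are smooth and bounded, with
\begin{align*}
w^+\geq\mcW w^+,\qquad w^-\leq\mcM w^-,\qquad F[w^+]\geq0\geq F[w^-].
\end{align*}
By Proposition~\ref{prop:local}, monotonicity of $\mcW$ and $\mcM$, and induction, $w^-\leq v_k\leq w^+$ for all $k$. We use two kinds of such barriers.

First, choose a smooth, positive, radially non-increasing function $\Psi$ that vanishes at infinity, dominates $|\psi|+\sup_t|f(t,\cdot,0,0)|$ and satisfies $|\nabla\Psi|+|D^2\Psi|\leq C\Psi$. It can be obtained by interpolating a sequence $c_n\searrow0$ with $c_{n+1}\geq c_n/2$. Let $w^\pm:=\pm e^{\lambda(T-t)}\Psi(\eta x)$. The differential inequalities hold for large $\lambda$, uniformly in $\eta\in(0,1]$. The obstacle inequalities then hold for small $\eta$, because the costs are at least $\delta$ and have bounded sublevel sets. Hence the $v_k$ lie in $\Pi_0$ uniformly. In particular, the obstacles satisfy the hypotheses of Proposition~\ref{prop:local} at every step.

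Second, let $\psi_\eps$ be the mollification of $\psi$ at scale $\eps\in(0,1)$ and set
\begin{align*}
w^\pm:=e^{-\kappa(T-t)}\psi_\eps\pm Ce^{\lambda(T-t)}\big(\eps+(T-t)/\eps\big),
\end{align*}
with $C$ and $\lambda$ large. The obstacle inequalities hold because Assumption~\ref{ass:data}.iii) is preserved by mollification and $e^{-\kappa(T-t)}\ell(T,b)\leq\ell(t,b)$, and likewise for $\chi$.

The half-relaxed limits $\bar v:=\limsup^*v_k$ and $\underline v:=\liminf_*v_k$ therefore belong to $\Pi_0$ and equal $\psi$ at $t=T$. Since only a compact set of impulses is involved, we have
\begin{align*}
\limsup{}^*\,\mcW v_k\leq\mcW\bar v,\qquad\limsup{}^*\,\mcM v_k\leq\mcM\bar v,
\end{align*}
and the reverse inequalities hold for $\liminf_*$ and $\underline v$.

Let $\bar v(z)>\mcW\bar v(z)$, and let $z_j\to z$ and $k_j\to\infty$ be any sequences with $v_{k_j+1}(z_j)\to\bar v(z)$. For large $j$ we have $v_{k_j+1}>\mcW v_{k_j}$ at $z_j$, and hence $v_{k_j+1}\leq\mcM v_{k_j}$ and $F[v_{k_j+1}]\leq0$ there. Passing to the limit as in \cite[Section 6]{CIL} gives $\bar v\leq\mcM\bar v$ and $F[\bar v]\leq0$ at $z$. So $\bar v$ is a subsolution. In the same way, using also $v_{k+1}\geq\mcW v_k$, we find that $\underline v$ is a supersolution. Proposition~\ref{prop:comp} now gives $\bar v=\underline v$, as well as uniqueness and the Lipschitz bound.\qed

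\end{document}
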